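\documentclass[aps,prd,twocolumn,showkeys,nofootinbib,amssymb]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\vv}{\langle v^2\rangle}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}

\title{MOND's acceleration scale as a sharp bound on self-gravitating systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It has been proposed that the masses and radii of self-gravitating structures obey $GM/R^2\approx2\pi a_0$. We derive the relation that MOND dynamics actually imposes. Let $R$ be two thirds of the gravitational radius and $\nu$ the interpolating function, subject to a convexity condition met by the usual choices. In both the nonlinear Poisson and the quasi-linear formulations, every isolated equilibrium satisfies $\vv\ge\frac23(GM/R)\,\nu(GM/a_0R^2)$, whatever its shape and orbital structure. The inequality is sharp at every acceleration, and it joins the Newtonian and deep-MOND virial theorems. In the quasi-linear formulation we also obtain the sharp upper bound. For quasi-isothermal systems the optimal ceiling on $GM/R^2$ follows. It equals $\frac{25}{36}a_0$ for isothermal velocities and the simple interpolating function.
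\end{abstract}

\keywords{Alternative theories of gravity; MOND; virial theorem; scaling relations.}

\maketitle

\section{Introduction}
\label{introduction}

Newtonian gravity contains no scale that could tell a bound system how large to be. A star cluster or a galaxy of given mass can be in equilibrium at any radius, provided that its velocities are adjusted. Any regularity in the observed sizes must therefore come from the formation process or from a new constant in the dynamics.

Modified Newtonian Dynamics (MOND) \cite{milgrom83} supplies such a constant, the acceleration $a_0\approx1.2\times10^{-10}\,\mathrm{m/s^2}$. To each mass $M$ it associates a length and a speed,
\begin{equation}
 r_M=(GM/a_0)^{1/2},\qquad v_0=(GMa_0)^{1/4}.
\end{equation}
Bernal, Capozziello, Cristofano and De Laurentis \cite{bernal} proposed that all self-gravitating structures lie on the line
\begin{equation}
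 \frac{GM}{R^2}=2\pi a_*,\qquad a_*\approx a_0 .
 \label{bernal}
\end{equation}
They obtained it from the statistical hypothesis $R\approx10\sqrt N\lambda_p$, where $N$ is the number of protons and $\lambda_p$ is their Compton wavelength. In that argument $R$ is defined only in order of magnitude, and the MOND field equations play no role.

On the dynamical side, relations valid for all shapes are known in two limits. At high accelerations there is the Newtonian virial theorem. At low accelerations the mean square speed is $\vv=\frac23v_0^2$ \cite{gerhard,milgrom94,milgrom97,qumond,milgrom14a}, and the size drops out. Between these limits Milgrom expressed the virial as an integral over the field \cite{milgrom94,qumond}. When its integrand is positive, this gives the size-independent bound $\vv\ge\frac23v_0^2$.

The dependence on size in the transition region has been studied through spherical models \cite{milgrom84,sanders00}, fits to $N$-body spheres \cite{haghi09,haghi19}, and integrals over assumed spherical profiles \cite{shamari}. A recent analysis of 1400 systems \cite{tian} recovers the deep-MOND relation below $0.6a_0$ and the Newtonian one above $6a_0$. The line \eqref{bernal} lies near the top of the interval between them, where neither limit is exact.

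MOND is also expected to limit the surface density of quasi-isothermal systems to about $\Sigma_M=a_0/2\pi G$ \cite{milgrom84,milgrom14b,sanders10}. This law rests on numerical spheres and on an order-of-magnitude argument. To our knowledge it has not been proved for general shapes, and its optimal constant has not been determined.

In this paper we prove a sharp relation between mass, size and velocity that holds for every shape and at every acceleration. It tells us which systems obey Eq.~\eqref{bernal}, and it gives the surface density law with its best constant. Two tools are borrowed: Milgrom's integral identity, and Szeg\H{o}'s inequality for capacities \cite{szego}, which we apply to level sets in the manner of Talenti \cite{talenti}.

The plan is the following. Sec.~\ref{virial} fixes the assumptions and recalls the identity. In Sec.~\ref{inequality} we prove the scaling inequality and find its extremal system. Sec.~\ref{systems} applies it to quasi-isothermal systems, half-mass radii and discs. The relation with the proton scale is examined in Sec.~\ref{coincidence}, and conclusions are drawn in Sec.~\ref{discussion}.

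\section{The MOND virial of an isolated system}
\label{virial}

We treat together the nonlinear Poisson theory (AQUAL) \cite{bm84} and the quasi-linear theory (QUMOND) \cite{qumond}. In both, the potential $\phi$ and an auxiliary field $\bD$ satisfy
\begin{equation}
 \nabla\cdot\bD=4\pi G\rho,\qquad \nabla\cdot(\nabla\phi-\bA)=0,
 \label{field}
\end{equation}
with $\bA=\nu(|\bD|/a_0)\bD$. In AQUAL one has $\nabla\phi=\bA$, that is $\bD=\mu(|\nabla\phi|/a_0)\nabla\phi$. In QUMOND one has $\bD=\nabla\phi_N$, where $\phi_N$ is the Newtonian potential.

The density $\rho\ge0$ has finite mass $M$ and is square integrable. No symmetry is assumed. The system is isolated, which means that
\begin{equation}
 r^2\bD\to GM\hat\bx,\qquad r\nabla\phi\to v_0^2\hat\bx
 \label{isolated}
\end{equation}
uniformly as $r=|\bx|\to\infty$. As usual, the fields are taken to be locally square integrable and regular enough for the integration by parts leading to Eq.~\eqref{identity}.

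It is convenient to describe the interpolating function by
\begin{equation}
 k(s)=s\,\nu(s^2).
\end{equation}
The two limits of MOND require $k(0)=1$ and $k(s)/s\to1$ as $s\to\infty$. Our only further assumption is that \emph{$k$ is nondecreasing and convex}. Equivalently,
\begin{equation}
 k(s)=1+\int(s-t)_+\,dm(t),
 \label{measure}
\end{equation}
where $(x)_+=\max(x,0)$ and $m$ is the probability measure on $[0,\infty)$ whose distribution function is $k'$.

The usual choices satisfy this assumption. The family $\mu(x)=x(1+x^n)^{-1/n}$ with $n\ge1$ contains the simple ($n=1$) and standard ($n=2$) functions. For this family
\begin{equation}
 s^n=k^n-k^{-n},\qquad \frac{ds}{dk}=\frac{1+z}{(1-z)^{1-1/n}},
 \label{family}
\end{equation}
with $z=k^{-2n}$. The derivative is positive and decreases with $k$, so $k(s)$ is increasing and strictly convex. The exponential function $\nu(y)=(1-e^{-\sqrt y})^{-1}$ \cite{rar} gives $k=\frac s2+\frac s2\coth\frac s2$, which has the same properties. Finally, $\nu(y)=1+y^{-1/2}$ gives the linear case $k=1+s$.

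In the derivations we set $G=a_0=M=1$, so that lengths are measured in units of $r_M$ and speeds in units of $v_0$. Define
\begin{equation}
 H(y)=\int_0^y y'\nu(y')\,dy',\quad P(y)=2y^2\nu(y)-3H(y).
\end{equation}
The virial $\mathcal V=\int\rho\,\bx\cdot\nabla\phi\,d^3x$ is then given by Milgrom's identity \cite{milgrom94,qumond},
\begin{equation}
 \mathcal V=\frac23+\frac1{4\pi}\int P(|\bD|)\,d^3x .
 \label{identity}
\end{equation}

We recall the derivation, since we need the same form in both theories. By Eq.~\eqref{field}, the stress tensor
\begin{equation}
 T_{ij}=(\bD\cdot\nabla\phi-H)\delta_{ij}+A_iD_j-D_j\partial_i\phi-D_i\partial_j\phi
\end{equation}
obeys $\partial_iT_{ij}=-4\pi\rho\,\partial_j\phi$. Here one uses $\partial_jH=\bA\cdot\partial_j\bD$, together with $\bA=\nabla\phi$ in AQUAL or $\partial_iD_j=\partial_jD_i$ in QUMOND. Multiplying by $x_j$ and integrating over a ball $B_r$ gives
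\begin{equation}
 4\pi\int_{B_r}\rho\,\bx\cdot\nabla\phi=\int_{B_r}\tr T-r\oint_{\partial B_r}T_{rr}.
\end{equation}
From Eq.~\eqref{isolated}, $r^3T_{rr}\to-\frac23$. The trace is $\tr T=P+\bD\cdot(\nabla\phi-\bA)$, and its last term vanishes in AQUAL. In QUMOND that term integrates to $\oint\phi_N(\nabla\phi-\bA)\cdot\hat\bx$, which tends to zero because $\phi_N=O(1/r)$ and $\nabla\phi-\bA=o(1/r)$. This gives Eq.~\eqref{identity}.

With $y=s^2$ we have $H=2\int_0^su^2k\,du$ and $y^2\nu=s^3k$. An integration by parts and Eq.~\eqref{measure} then give
\begin{equation}
 P(y)=2\int_0^{\sqrt y}u^3k'(u)\,du=\frac12\int(y^2-t^4)_+\,dm(t).
 \label{P}
\end{equation}
In particular, $P$ is nondecreasing and convex, and $0\le P\le y^2/2$.

By an equilibrium we mean a solution of
\begin{equation}
 \partial_j\Pi_{ij}=-\rho\,\partial_i\phi,\qquad M\vv\equiv\int\tr\Pi\,d^3x<\infty,
 \label{jeans}
\end{equation}
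where the kinetic stress $\Pi_{ij}=\rho\,\overline{v_iv_j}$ is positive semidefinite. It includes ordered, random and thermal motions, so stellar and gaseous systems are both covered.

Let $\chi(r)$ be smooth and equal to $1$ at large $r$. Testing Eq.~\eqref{jeans} with $\chi\bx$ gives
\begin{equation}
 \int(\chi\,\tr\Pi+r\chi'\Pi_{rr})\,d^3x=\int\chi\rho\,\bx\cdot\nabla\phi\,d^3x .
 \label{local}
\end{equation}
A cutoff at radius $L$ can be removed here, since its error is bounded by a constant times $\int_{r>L}(\tr\Pi+\rho)$. The choice $\chi=1$ yields $\vv=\mathcal V$. Note that every spherical density admits an equilibrium, made of randomly oriented circular orbits.

\section{Scaling inequality for self-gravitating systems}
\label{inequality}

We first give the radius a precise meaning. Let $W$ be the \emph{Newtonian} potential energy of $\rho$, and set
\begin{equation}
 R=\frac{2GM^2}{3|W|},\qquad S=\frac{r_M}R=\left(\frac{GM}{a_0R^2}\right)^{1/2}.
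 \label{radius}
\end{equation}
Thus $R$ is two thirds of the usual gravitational radius \cite{bt}. Equivalently, $1/R$ is $3/4$ of the mean inverse distance between mass elements. It is computed from the density alone, without solving the MOND equations.

Our main result is that \emph{every isolated equilibrium, in AQUAL or in QUMOND, satisfies}
\begin{equation}
 \vv\ \ge\ \frac23v_0^2\,k(S)=\frac{2GM}{3R}\,\nu\!\left(\frac{GM}{a_0R^2}\right).
 \label{lower}
\end{equation}
\emph{In QUMOND it also satisfies}
\begin{equation}
 \vv\ \le\ \frac23v_0^2\,(1+S)=\frac23\sqrt{GMa_0}+\frac{2GM}{3R}.
 \label{upper}
\end{equation}
\emph{Neither bound can be improved for any value of $S$.}

To prove Eq.~\eqref{lower}, we show that any square integrable field with $\nabla\cdot\bD=4\pi\rho$ obeys
\begin{equation}
 \int(|\bD|^2-t^4)_+\,d^3x\ \ge\ \frac{16\pi}3(S-t)_+
 \label{key}
\end{equation}
for all $t\ge0$. We use Szeg\H{o}'s inequality \cite{szego} in the following form. If $u$ vanishes at infinity and equals $1$ on an open set of volume $4\pi\ell^3/3$, then $\int|\nabla u|^2\ge4\pi\ell$. Equality requires the set to be a ball, up to a null set \cite{fmp}.

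Put $U=-\phi_N$. This function is positive and continuous, it vanishes at infinity, and
\begin{equation}
 \int|\nabla U|^2=4\pi\int\rho U=8\pi|W|=\frac{16\pi}3S .
 \label{energy}
\end{equation}
For $t>0$ the set $\Omega_t=\{U>t\}$ is bounded. We test the two equations $\nabla\cdot\bD=4\pi\rho$ and $-\Delta U=4\pi\rho$ with $(U-t)_+$, and obtain
\begin{equation}
 -\int_{\Omega_t}\bD\cdot\nabla U=4\pi\int\rho\,(U-t)_+=\int_{\Omega_t}|\nabla U|^2 .
 \label{test}
\end{equation}
Hence $\bD+\nabla U$ is orthogonal to $\nabla U$ on $\Omega_t$, and
\begin{equation}
 \int_{\Omega_t}|\bD|^2=\int_{\Omega_t}|\nabla U|^2+\int_{\Omega_t}|\bD+\nabla U|^2 .
 \label{orth}
\end{equation}
Subtracting Eq.~\eqref{test} from Eq.~\eqref{energy}, we also find
\begin{equation}
 \int_{U\le t}|\nabla U|^2=4\pi\int\rho\min(U,t)\le4\pi t .
 \label{outside}
\end{equation}
The function $u=\min(U/t,1)$ therefore has $\int|\nabla u|^2\le4\pi/t$, and Szeg\H{o}'s inequality gives
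\begin{equation}
 |\Omega_t|\le\frac{4\pi}{3t^3}.
 \label{volume}
\end{equation}
Combining Eqs.~\eqref{energy} and \eqref{orth}--\eqref{volume}, we get
\begin{align}
 \int(|\bD|^2-t^4)_+&\ge\int_{\Omega_t}|\bD|^2-t^4|\Omega_t|\nonumber\\
 &\ge\frac{16\pi}3S-4\pi t-\frac{4\pi}3t .
 \label{chain}
\end{align}
The left side is nonnegative, so Eq.~\eqref{key} holds for $t>0$. The case $t=0$ follows by monotone convergence.

We now insert Eq.~\eqref{P} into Eq.~\eqref{identity}, and use Eqs.~\eqref{key} and \eqref{measure}:
\begin{align}
 \mathcal V&=\frac23+\frac1{8\pi}\int dm(t)\int(|\bD|^2-t^4)_+\,d^3x\nonumber\\
 &\ge\frac23+\frac23\int(S-t)_+\,dm(t)=\frac23k(S).
\end{align}
This proves Eq.~\eqref{lower}. In QUMOND $\bD=-\nabla U$, so $P\le y^2/2$ and Eq.~\eqref{energy} give $\mathcal V\le\frac23+\frac23S$, which is Eq.~\eqref{upper}.

Equality in Eq.~\eqref{lower} is attained by the sphere
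\begin{equation}
 \rho=\frac{M}{2\pi R^2r}\quad(r<R),\qquad \rho=0\quad(r>R).
 \label{extremal}
\end{equation}
Its Newtonian field has the constant magnitude $S^2$ in the interior, its MOND field has magnitude $Sk(S)$, and its mean radius is $2R/3$. Therefore $|W|=2/(3R)$ and $\mathcal V=\frac23k(S)$. The extremal system is thus the one in which $GM(r)/r^2$ takes the same value at all interior radii.

If $k$ is strictly convex, \emph{this is the only case of equality}, up to translations. Indeed, $m$ then has full support. Both sides of Eq.~\eqref{key} are continuous in $t$, so equality in Eq.~\eqref{lower} forces equality in Eq.~\eqref{key} for every $t$.

For $0<t<S$, every step leading to Eq.~\eqref{chain} must then be an equality. By Eq.~\eqref{outside}, $U\ge S$ wherever there is mass. By the equality case of Szeg\H{o}'s inequality, $\Omega_t$ is a ball of radius $1/t$, and it contains all the mass. Outside this ball $U$ is harmonic, with boundary value $t$. It follows that $U=1/r$ for $r\ge R$, about a suitable origin.

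Equality in Eqs.~\eqref{orth} and \eqref{chain} further gives $|\nabla U|=|\bD|\ge t^2$ on $\Omega_t$. On the other hand, equality in Eq.~\eqref{key} at $t=S$ gives $|\bD|\le S^2$. Hence $|\nabla U|=S^2$ almost everywhere in $B_R$.

Let $U_*=S+S^2(R-r)$ be the interior potential of the sphere \eqref{extremal}. Then $U\le U_*$ in $B_R$, with equality on the boundary. Since $|\nabla U_*|=|\nabla U|$ there,
\begin{align}
 \int_{B_R}|\nabla(U_*-U)|^2&=-2\int_{B_R}\nabla U\cdot\nabla(U_*-U)\nonumber\\
 &=-8\pi\int_{B_R}\rho\,(U_*-U)\le0 .
\end{align}
Thus $U=U_*$, as claimed.

To approach the upper bound, take a sphere of the form \eqref{extremal} with mass $\epsilon$ and radius $\epsilon^2/S$. Place the remaining mass in a concentric shell of very large radius. As the shell recedes, $|W|\to\frac23S$ and
\begin{equation}
 \mathcal V\to\frac23(1-\epsilon^{3/2})+\frac23\epsilon^{3/2}k(S\epsilon^{-3/2}).
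\end{equation}
This tends to $\frac23(1+S)$ as $\epsilon\to0$. A dilation arbitrarily close to the identity restores the exact value of $S$.

\emph{Convexity is also necessary} for Eq.~\eqref{lower}, when $k$ is twice continuously differentiable. Suppose that $k''(S)<0$. Perturb the sphere \eqref{extremal} by setting $|\bD|^2=S^4+\epsilon\xi(r)$, where $\xi\ne0$ is smooth, has compact support in $(0,R)$, and satisfies $\int\xi r^2dr=0$. For small $\epsilon$ the density remains nonnegative, and $M$ and $W$ are unchanged. The first expression in Eq.~\eqref{P} gives $dP/d(y^2)=\frac12k'(\sqrt y)$, so that
\begin{equation}
 \delta\mathcal V=\epsilon^2\,\frac{k''(S)}{16S^3}\int\xi^2r^2dr+o(\epsilon^2)<0 ,
\end{equation}
and Eq.~\eqref{lower} fails.

Equation~\eqref{lower} has a direct reading. The virial mass discrepancy $M\vv/|W|$ of any system is at least $\nu(GM/a_0R^2)$. The bound reduces to the Newtonian virial theorem for $S\to\infty$ and to the deep-MOND one for $S\to0$.

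In QUMOND the two bounds are close. For the simple function $S=k-1/k$, and their ratio is
\begin{equation}
 \frac{1+S}{k(S)}=1+\frac1k-\frac1{k^2}\le\frac54 .
\end{equation}
Mass and size therefore fix the root mean square speed to within $\pm6\%$, for every shape and at every acceleration.

Strict stationarity is not needed. Suppose that the moment of inertia $I$ has $\dot I=o(t)$. Then the long-time averages of $\vv$ and $\mathcal V$, when they exist, are equal. Since $S$ is linear in $W$ and $k$ is convex, both bounds hold with $\vv$ and $W$ replaced by their time averages.

\section{Astrophysical systems from the scaling inequality}
\label{systems}

We can now say when Eq.~\eqref{bernal} holds. Put $q=3\vv/2v_0^2$. For $q>1$, Eqs.~\eqref{lower} and \eqref{upper} become
\begin{equation}
 (q-1)^2\,a_0\ \le\ \frac{GM}{R^2}\ \le\ [k^{-1}(q)]^2\,a_0 .
 \label{band}
\end{equation}
The right inequality holds in both theories and the left one in QUMOND. For the simple function $k^{-1}(q)=q-1/q$, so the two limits on $R$ differ by the factor $1+1/q<2$.

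In QUMOND, then, a family of systems has $GM/R^2$ confined between two positive constants if and only if $q$ is bounded and stays away from $1$. The mass--radius law is equivalent to a Faber--Jackson law $\vv^2\propto M$ whose normalization exceeds the deep-MOND one.

For quasi-isothermal systems the velocity can be eliminated altogether. Consider an equilibrium of unbounded extent. Let $w^2(r)$ be the mean square speed of the matter outside radius $r$, and let
\begin{equation}
 w_\infty^2=\limsup_{r\to\infty}w^2(r).
\end{equation}
We call the system \emph{$\kappa$-isothermal} if $\vv\le\kappa w_\infty^2$. The case $\kappa=1$ includes an isothermal gas. It also includes any stellar system of unbounded extent whose local mean square speed is uniform, whatever its anisotropy or rotation. A declining dispersion profile corresponds to $\kappa>1$.

In Eq.~\eqref{local}, let $\chi$ be nondecreasing and let it approach a step at radius $r$. Since $\Pi_{rr}\ge0$, we obtain
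\begin{equation}
 \int_{|\bx|>r}\tr\Pi\ \le\int_{|\bx|>r}\rho\,\bx\cdot\nabla\phi .
\end{equation}
By Eq.~\eqref{isolated}, $\bx\cdot\nabla\phi\to v_0^2$, and hence $w_\infty\le v_0$. This is a shape-independent form of the asymptotic argument of Refs.~\cite{milgrom84,milgrom14b}.

It follows that $\vv\le\kappa v_0^2$. For $\kappa>2/3$, let $S_\kappa$ be the unique root of $k(S_\kappa)=3\kappa/2$. Then Eq.~\eqref{lower} shows that \emph{every $\kappa$-isothermal system, in either theory, satisfies}
\begin{equation}
 \frac{GM}{R^2}\le S_\kappa^2\,a_0,\qquad \frac{M}{\pi R^2}\le2S_\kappa^2\,\Sigma_M .
 \label{ceiling}
\end{equation}
For the simple function $S_\kappa=3\kappa/2-2/(3\kappa)$. The values for $\kappa=1$ are collected in Table~\ref{table}.

\begin{table}[t]
\caption{Optimal ceiling on $GM/a_0R^2$ for $\kappa=1$.}
\label{table}
\begin{ruledtabular}
\begin{tabular}{lcc}
Function & Relation between $k$ and $s$ & $S_1^2$\\
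\hline
Linear & $k=1+s$ & $1/4$\\
Simple & $s=k-k^{-1}$ & $25/36$\\
Exponential & $k=s/(1-e^{-s})$ & $0.76$\\
Standard & $s^2=k^2-k^{-2}$ & $65/36$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The constant is optimal in this class. Take the sphere \eqref{extremal} with any $S<S_\kappa$, move a small fraction of its mass into an unbounded spherical tail, and put all the matter on circular orbits. Then $w_\infty=v_0$, while $\vv$ is arbitrarily close to $\frac23k(S)v_0^2<\kappa v_0^2$. After a small dilation the system has exactly the chosen $S$. Thus every value below the ceiling occurs, and $a_*$ in Eq.~\eqref{bernal} is not a universal constant of the dynamics. What is universal is its least upper bound, $S_\kappa^2a_0/2\pi$.

There is a similar sharp law for the half-mass radius. Let a ball of radius $r_f$, with any centre, contain at least a fraction $f$ of the mass. By Gauss's theorem, the average of $|\bD|$ on each concentric sphere of radius $r>r_f$ is at least $f/r^2$. Since $P$ is nonnegative, nondecreasing and convex, Jensen's inequality gives
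\begin{equation}
 \mathcal V-\frac23\ge\int_{r_f}^\infty P(f/r^2)\,r^2dr .
\end{equation}
We substitute $s=\sqrt f/r$, use the first expression in Eq.~\eqref{P}, and exchange the order of integration. In both theories the result is
\begin{equation}
 \frac{\vv}{v_0^2}\ge\frac23+f^{3/2}\left[K\!\left(\frac{\sqrt f\,r_M}{r_f}\right)-\frac23\right],
 \label{half}
\end{equation}
where $K(s)=2\int_0^1u^2k(su)\,du$.

Equality is approached by a thin shell of mass $fM$ at $r_f$, with the rest of the mass on very distant circular orbits. The distant part may be given an unbounded tail, so the bound is also optimal among $\kappa$-isothermal systems.

For $f=1/2$ and $\kappa=1$, Eq.~\eqref{half} requires $K\le(2+2\sqrt2)/3$. In the linear case $K=\frac23+\frac s2$, and the half-mass radius obeys $r_h\ge\frac38r_M$. For the simple function,
\begin{equation}
 K(2u)=\frac u2+\frac{u(2u^2+1)\sqrt{1+u^2}-\operatorname{arsinh}u}{4u^3}.
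\end{equation}
The limiting value is reached at $u\approx1.323$, which gives
\begin{equation}
 \frac{GM}{r_h^2}\le C_h\,a_0,\qquad C_h=8u^2\approx14.0 .
 \label{halfnumber}
\end{equation}

Discs are covered as well. An exponential disc of negligible thickness, with scale length $R_d$ and central surface density $\Sigma_0$, has $|W|=3\pi GM^2/32R_d$ \cite{bt}. Its parameter is therefore $S=(9\pi/64)(\Sigma_0/\Sigma_M)^{1/2}$. If the disc is cold, with rotation speed $V$, Eq.~\eqref{lower} gives
\begin{equation}
 \frac{\langle V^2\rangle}{v_0^2}\ge\frac23\,k\!\left(\frac{9\pi}{64}\sqrt{\frac{\Sigma_0}{\Sigma_M}}\right).
\end{equation}
This extends the deep-MOND relation $\langle V^2\rangle=\frac23v_0^2$, proposed as a test in Ref.~\cite{milgrom12}, to all surface densities. With the simple function, a disc having $\Sigma_0>3.56\,\Sigma_M$ must rotate somewhere faster than its asymptotic speed.

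\section{The ``coincidence'' with the proton scale}
\label{coincidence}

Let us write $M=Nm_p$ and $\lambda_p=h/m_pc$, as in Ref.~\cite{bernal}. Then
\begin{equation}
 r_M=b_0\sqrt N\lambda_p,\qquad b_0=\frac{m_pc}h\sqrt{\frac{Gm_p}{a_0}}\approx23.1 .
\end{equation}
For the simple function and $\kappa=1$, Eqs.~\eqref{ceiling} and \eqref{halfnumber} read, with rounded coefficients,
\begin{equation}
 R\ge27.7\sqrt N\lambda_p,\qquad r_h\ge6.2\sqrt N\lambda_p .
 \label{proton}
\end{equation}
The square-root law assumed in Ref.~\cite{bernal} is thus recovered from the dynamics, as the exact lower envelope of the sizes.

The factor $10$ adopted there can now be interpreted. If it refers to the half-mass radius, it lies within a factor of two of the smallest value allowed for $\kappa=1$. If it refers to $R$, then $S\approx2.31$ and Eq.~\eqref{lower} gives $\vv\ge1.78\,v_0^2$. In QUMOND one also has $\vv\le2.21\,v_0^2$. An isolated system with this value of $R$ cannot be isothermal: its mean square speed must exceed that of its far outskirts by a factor of at least $1.78$.

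Note that $h$, $c$ and $m_p$ cancel from the right-hand sides of Eq.~\eqref{proton}. The scaling with $\sqrt N$ therefore needs no quantization condition. That $b_0$ is of order ten remains a numerical coincidence, and our argument does not derive the value of $a_0$.

\section{Discussion and conclusions}
\label{discussion}

We have replaced the scaling hypothesis \eqref{bernal} by the inequality \eqref{lower}, which follows from the field equations. It holds in AQUAL and in QUMOND, for any shape and any orbital structure. It is attained at every acceleration, and for strictly convex $k$ it is attained only by the sphere of uniform acceleration. Together with Eq.~\eqref{upper}, it gives the optimal range of velocities at fixed mass and size in QUMOND. It also turns the MOND surface density law into the sharp statements \eqref{ceiling} and \eqref{half}.

These results have definite limits. Isolation is essential to the proof, so nothing is claimed for satellites or globular clusters dominated by an external field, or for the universe as a whole. The ceiling is optimal among all $\kappa$-isothermal equilibria, but narrower classes, such as isotropic isothermal spheres, may stay well below it.

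Moreover, in AQUAL we have the upper bound \eqref{upper} only when $\bD=\nabla\phi_N$, as in spherical symmetry. It cannot hold in general. For $k=1+s$, Eq.~\eqref{orth} shows that the AQUAL virial exceeds it by $(8\pi G)^{-1}\int|\bD-\nabla\phi_N|^2$. The optimal upper bound in that theory remains open.

Finally, Eq.~\eqref{lower} involves only the baryonic distribution and the total kinetic energy, and it needs no model of the orbits. A single isolated equilibrium system with $\vv$ securely below the bound would exclude both theories for the adopted $\nu$ and $a_0$.

\end{document}
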